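\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumptionB}{Assumption B}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vv}{\upsilon}
\newcommand{\eps}{\varepsilon}

\title{Weyl's law for singular Riemannian manifolds\\ without lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

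\begin{document}
\maketitle

\begin{abstract}
Chitour, Prandi and Rizzi proved the Weyl law
\[
N(\lambda)\sim\frac{\omega_n}{(2\pi)^n}\lambda^{n/2}\vv(\lambda)
\]
on non-complete manifolds whose truncated volume $\vv$ is slowly varying. They assume that the distance $\delta$ from the singularity is smooth and concave, that $|\Sec|\le C\delta^{-2}$, and that $\inj\ge c\delta$. We remove the hypotheses on smoothness and on the injectivity radius. For surfaces we also remove the curvature hypothesis. In higher dimension the upper curvature bound cannot be omitted, but we show that the lower one can when $\vv(\lambda\log\lambda)\sim\vv(\lambda)$. Finally, slow variation cannot be relaxed: every other volume function in their class belongs to a manifold with no exact Weyl law. The main tool is a uniform heat trace estimate under an upper curvature bound.
\end{abstract}

\tableofcontents

\section{Introduction}

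On a compact Riemannian $n$-manifold, the number $N(\lambda)$ of Laplace eigenvalues not exceeding $\lambda$ satisfies
\[
N(\lambda)\sim c_n\lambda^{n/2}\vol(M),\qquad c_n:=\frac{\omega_n}{(2\pi)^n},
\]
where $\omega_n$ is the volume of the Euclidean unit ball. Now let $\M$ be non-complete, with compact metric completion and possibly infinite volume. Let $\delta$ be the distance from the metric boundary, let $N$ count the eigenvalues of the Friedrichs Laplacian, and put
\[
V(r)=\vol\{\delta\ge r\},\qquad \vv(\lambda)=V(\lambda^{-1/2}).
\]
Chitour, Prandi and Rizzi \cite[Thm.~1.1]{CPR} proved that
\begin{equation}\label{eq:weyl}
N(\lambda)\sim c_n\lambda^{n/2}\vv(\lambda)
\end{equation}
if $\vv$ is slowly varying, meaning that $\vv(a\lambda)\sim\vv(\lambda)$ for all $a>0$, and if their \emph{Assumption A} holds. It requires that, near the metric boundary,
\[
\text{(a) $\delta$ is smooth},\quad \text{(b) }\Hess\delta\le0,\quad
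\text{(c) }|\Sec|\le C\delta^{-2},\quad \text{(d) }\inj\ge c\delta .
\]
They leave three questions open \cite[Rmks.~1.1, 1.9, 5.1]{CPR}. Does (d) follow from the other conditions? Can (a) be removed? Is there an exact Weyl law when $\vv$ is regularly varying of positive index? We answer these questions, and show that much of (c) is also unnecessary.

\subsection{The Grushin cylinder model}

Give $(0,2)\times\R/\Z$ the metric $dx^2+f(x)^2dz^2$, where $f(2-x)=f(x)$ and $f(x)=1/x$ near $0$. Assumption A holds, and $\vv(\lambda)\sim\log\lambda$. Two simple operations lead outside that class. On the product of two such cylinders, $\delta=\min\{\delta_1,\delta_2\}$ is not smooth. If instead we replace $f$ near $0$ by an arbitrary decreasing function with $1/2\le xf(x)\le2$, we lose all control of the curvature $-f''/f$. In both cases $\delta$ is still concave near the singularity, and this is the property that we keep.

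\subsection{Setting and main results}

Manifolds are smooth, connected, without boundary and of dimension $n\ge2$, unless stated otherwise.

\begin{assumptionB}
$\M$ is non-complete, its metric completion is compact, and $\delta$ is concave along the geodesics contained in a neighborhood of the metric boundary.
\end{assumptionB}

This is condition (b) for a function $\delta$ that need not be smooth. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\M$ satisfy Assumption B, and let $\vv$ be slowly varying. Then the spectrum is discrete, and Weyl's law \eqref{eq:weyl} holds in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$;
\item[(ii)] $|\Sec|\le C\delta^{-2}$;
\item[(iii)] $\Sec\le C\delta^{-2}$ and $\vv(\lambda\log\lambda)\sim\vv(\lambda)$.
\end{itemize}
\end{theorem}

Case (ii) is the theorem of \cite{CPR} without (a) and (d). In fact (d) follows from concavity and the upper curvature bound, see Proposition~\ref{p:inj}. In case (iii) the curvature may tend to $-\infty$ at any rate.

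\begin{rmk}
The growth condition in (iii) holds for all the explicit examples listed in \cite[Rmk.~1.3]{CPR}: iterated logarithms $\log_k\lambda$, rational functions of them with positive coefficients, and $\exp((\log\lambda)^{\alpha_1}\cdots(\log_k\lambda)^{\alpha_k})$ with $0<\alpha_i<1$. It also holds when the volume is finite. We have not determined whether, for $n\ge3$, it can be weakened to slow variation.
\end{rmk}

\begin{rmk}
For every $n\ge3$, case (iii) fails if the upper curvature bound is replaced by the lower one (Example~\ref{e:finger}). Concavity cannot be omitted in any dimension (Example~\ref{e:necks}).
\end{rmk}

The second result shows that slow variation cannot be weakened at all.

\begin{theorem}\label{t:converse}
Let $\vv$ be the volume function of an $n$-manifold with compact metric completion satisfying Assumption A. If $\vv$ is not slowly varying, there is another such manifold, with the same volume function for large $\lambda$, for which $N(\lambda)/(\lambda^{n/2}\vv(\lambda))$ has no limit. This applies to $\vv(\lambda)=\lambda^k$, for all $k>0$ and $n\ge2$.
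\end{theorem}

Thus, under Assumption A, a volume function forces an exact Weyl law if and only if it is slowly varying.

\subsection{A uniform estimate for the heat trace}

Call a point $p$ of a Riemannian manifold $M$ \emph{$R$-regular} if $B(p,4R)$ is relatively compact, $\exp_p$ maps the ball of radius $4R$ diffeomorphically onto it, and $\Sec\le R^{-2}$ on it. Let $K^R$ denote the closed $R$-neighborhood of a set $K$, and $E$ the minimal heat kernel. Cases (ii) and (iii) rest on the following estimate.

\begin{theorem}\label{t:heat}
There is $\beta=\beta(n)$, and for each $\eps>0$ there is $c=c(n,\eps)>0$, with the following property. Let $K\subset M$ be compact, $R>0$ and $D\ge1$. Suppose that every $p\in K^R$ is $R$-regular and satisfies $\vol B(p,R)\le e^DR^n$. Then
\[
\int_K\left|(4\pi t)^{n/2}E(t,p,p)-1\right|dp\le\eps\vol(K^R)
\qquad\text{for }\sqrt t\le cRD^{-\beta}.
\]
\end{theorem}

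The range of $t$ depends only polynomially on the logarithm $D$ of the volume bound. Some loss of this kind is unavoidable: closed manifolds of curvature $-D^2$ and large injectivity radius show that $\beta\ge1$. The proof has three steps. A count of barycentric simplices shows that the mean logarithmic volume ratio of balls decays geometrically with the radius, until it is bounded. Averaging over the geodesic flow then shows that most smaller balls have almost Euclidean volume. Finally, the heat kernel is almost Euclidean at the centers of these balls.

\subsection{Structure of the paper}

Section~\ref{s:heat} proves Theorem~\ref{t:heat}, and Section~\ref{s:geometry} derives the consequences of concavity. Cases (ii) and (iii) of Theorem~\ref{t:main} are proved in Section~\ref{s:weyl}, and case (i) in Section~\ref{s:surfaces}. Section~\ref{s:converse} contains the proof of Theorem~\ref{t:converse} and the two examples.

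\subsection{Notation}

We write $Q(u)=\int|\nabla u|^2$ and $\log_p=\exp_p^{-1}$. The unit tangent bundle over a set $F$ is $SF$, and $\phi_s$ is the geodesic flow. Heat traces are denoted by $\Theta$. The superscripts $-$ and $+$ indicate Dirichlet and Neumann conditions. Constants $c,C>0$ may change from line to line.

\subsection{Related work}

\paragraph{Model singularities.} Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{CDHT} found exact Weyl laws for metrics modeled on $dx^2+x^{-\alpha}h_0$, including the range where $\vv$ grows like a power. Variable exponents are treated in \cite{CDT}, and sub-Riemannian Laplacians in \cite{CHT}. These works use the specific form of the singularity. By Theorem~\ref{t:converse}, power growth of $\vv$ does not suffice for an exact law.

\paragraph{One-sided curvature bounds.} Weyl laws under a lower Ricci bound are studied in \cite{AHT,ZZ,DHPW}. Under an upper curvature bound, Lytchak and Nagano \cite{LN} and Cavallucci and Sambusetti \cite{CS} control the local geometry in terms of a packing constant. In case (iii) we assume no uniform packing bound.

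\paragraph{Methods.} Barycentric simplices come from Kleiner \cite{Kl}, and averaging Jacobi determinants over the geodesic flow goes back to Berger and Kazdan \cite{Be}. The upper bound for the heat kernel is a variant of \cite{DGM,CY}. Proposition~\ref{p:inj} adapts Sharafutdinov's argument for open manifolds of non-negative curvature \cite{Sh}. For surfaces we use the Golden--Thompson inequality as Simon does in \cite{Si}. Hardy's inequality discards the region next to the singularity, as in \cite{CPR}.

\section{Heat kernel estimates under an upper curvature bound}\label{s:heat}

We work under the hypotheses of Theorem~\ref{t:heat}, rescaled so that $R=1$. In this section constants depend only on $n$.

\subsection{Comparison estimates}

Let $p$ be $1$-regular and $d_p=d(p,\cdot)$. We use the following consequences of Rauch's theorem \cite{CE}. For $0<d_p<\pi$ we have $\Hess d_p\ge\cot d_p$ on $(\nabla d_p)^\perp$. On $B(p,1)$ we have $\Hess(d_p^2/2)\ge1/2$ and $\|d\log_p\|\le2$. The volume element in polar coordinates is $j(v,s)\sin^{n-1}s\,ds\,dv$, where $j\ge1$ is non-decreasing in $s<\pi$.

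Let $b_n(s)$ be the volume of a ball of radius $s$ in the unit sphere $\mathbb S^n$, and put
\[
\ell(p,s)=\log\frac{\vol B(p,s)}{b_n(s)}.
\]
This is non-decreasing in $s$, and $0\le\ell(p,s)\le CD$ for $p\in K^1$ and $s\le1$.

\subsection{Volume of small balls}

\begin{lemma}\label{l:recursion}
Let $0<\rho\le1/6$, and let $F$ be compact with $F^{3\rho}\subset K^1$. Then
\[
(n+1)\int_F\ell\Big(p,\frac\rho{2n}\Big)dp\le n\int_{F^\rho}\ell(p,6\rho)\,dp+C\vol(K^1).
\]
\end{lemma}

\begin{proof}
For $\mathbf q=(q_0,\dots,q_n)\in(K^1)^{n+1}$, let $Y(\mathbf q)$ be the set of $y\in F^\rho$ such that $d(y,q_i)<2\rho$ for all $i$, and $0$ lies in the convex hull of the vectors $\log_yq_i$. Each such $y$ is a critical point of $f_w=\sum w_id_{q_i}^2/2$, for some $w$ in the standard $n$-simplex.

Let $y,y'\in Y(\mathbf q)$ have weights $w,w'$. The minimizing geodesic between them stays within $4\rho<1$ of every $q_i$, so $\Hess f_w\ge1/2$ along it. Therefore
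\[
\tfrac12d(y,y')\le|\nabla f_w(y')|=|\nabla f_w(y')-\nabla f_{w'}(y')|\le2\rho\sum|w_i-w_i'|.
\]
Thus $Y(\mathbf q)$ is a $C\rho$-Lipschitz image of a subset of the simplex, and $\vol Y(\mathbf q)\le C\rho^n$. Set
\[
X(y)=\frac{\vol^{\otimes(n+1)}\{\mathbf q:y\in Y(\mathbf q)\}}{\rho^n\,(\vol B(y,6\rho))^n}.
\]
If $y\in Y(\mathbf q)$, then $q_1,\dots,q_n\in B(q_0,4\rho)\subset B(y,6\rho)$. By Fubini's theorem,
\begin{equation}\label{eq:X}
\int_{F^\rho}X\le\int_{K^1}dq_0\int_{B(q_0,4\rho)^n}\frac{C\,dq_1\cdots dq_n}{(\vol B(q_0,4\rho))^n}=C\vol(K^1).
\end{equation}

Now fix $y\in F^\rho$. Let $u_0,\dots,u_n$ be the vertices of a regular simplex inscribed in the unit sphere of $T_yM$, and put $p_i=\exp_y(\rho u_i)$. If $q_i\in B(p_i,\rho/2n)$, then $|\log_yq_i-\rho u_i|<\rho/n$. Every unit vector $v$ satisfies $\langle v,u_i\rangle\ge1/n$ for some $i$, and then $\langle v,\log_yq_i\rangle>0$. Hence $y\in Y(\mathbf q)$. The numerator of $X(y)$ is therefore at least $\prod_i\vol B(p_i,\rho/2n)$. Taking logarithms and using $\log X\le X$, we get
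\[
\sum_{i=0}^n\ell\Big(p_i,\frac\rho{2n}\Big)\le n\,\ell(y,6\rho)+X(y)+C.
\]
Average over all rotations of the simplex, and integrate over $y\in F^\rho$. The flow preserves the Liouville measure, $\phi_\rho(SF^\rho)\supset SF$, and $\ell\ge0$. So each term on the left contributes at least $\int_F\ell(p,\rho/2n)\,dp$. We conclude by \eqref{eq:X}.
\end{proof}

Put $\beta=\log(12n)/\log(1+1/n)$ and $\rho_0=D^{-\beta}$.

\begin{prop}\label{p:volume}
For each $T\ge1$ there is a compact $G\subset K$ with $\vol(K\setminus G)\le CT^{-1}\vol(K^1)$ and
\[
\int_G\big(e^{\ell(p,r)}-1\big)dp\le Ce^T\frac r{\rho_0}\vol(K^1),\qquad 0<r\le\rho_0/3.
\]
\end{prop}

\begin{proof}
\textbf{Step 1. Bounded volume ratio.} Let $s_k=(12n)^k\rho_0$, and let $m$ be the last index with $s_m\le1$. Apply Lemma~\ref{l:recursion} successively with $\rho=s_1/6,\dots,s_m/6$, starting from $F=K$ and replacing $F$ by $F^\rho$ each time. This is allowed because $\sum_{k\le m}s_k/2<1$. Since $(\frac n{n+1})^m\le C\rho_0^{1/\beta}=C/D$, we obtain
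\[
\int_K\ell(p,\rho_0)\,dp\le C\vol(K^1).
\]
So $G=\{p\in K:\ell(p,\rho_0)\le T\}$ satisfies the first assertion.

\textbf{Step 2. Supermultiplicativity.} Along a geodesic in $K^1$ of length $s+s'\le1$, we claim that
\begin{equation}\label{eq:super}
j(v,s+s')\ge j(v,s)\,j(\phi_sv,s').
\end{equation}
Let $J_1,J_2$ be the normal Jacobi tensors with $J_1(0)=0$, $J_1'(0)=I$ and $J_2(s+s')=0$, $J_2'(s+s')=-I$. Their Wronskian is constant, so
\[
J_1(s+s')=J_2(s)^*\big(J_1'J_1^{-1}-J_2'J_2^{-1}\big)(s)\,J_1(s).
\]
The middle factor is symmetric and at least $\cot s+\cot s'=\sin(s+s')/(\sin s\sin s')$. The Wronskian of $J_2$ with the tensor vanishing at $s$ gives $\det J_2(s)=j(\phi_sv,s')\sin^{n-1}s'$. Taking determinants proves \eqref{eq:super}.

\textbf{Step 3. Averaging.} Let $\rho=\rho_0/3$ and $k=\lfloor\rho/r\rfloor$. Since $j\ge1$, \eqref{eq:super} gives
\[
\sum_{i=0}^{k-1}\big(j(\phi_{ir}v,r)-1\big)\le j(v,\rho),\qquad v\in SG^\rho.
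\]
For $y\in G^\rho$, monotonicity of $j$ and the definition of $G$ yield
\[
\int_{S_yM}j(v,\rho)\,dv\le C\rho^{-n}\vol B(y,2\rho)\le Ce^T.
\]
Integrating over $SG^\rho$ and using $\phi_{ir}(SG^\rho)\supset SG$, we find $k\int_{SG}(j(v,r)-1)\le Ce^T\vol(K^1)$. Finally, $e^{\ell(p,r)}$ is at most the mean of $j(\cdot,r)$ on $S_pM$.
\end{proof}

\subsection{From volumes to the heat trace}

Let $E_1(t,s)$ be the heat kernel of $\mathbb S^n$ at distance $s$. It is non-increasing in $s$ \cite{CY}. Since its mass is one, $E_1(t,s)\le1/b_n(s)$.

\begin{lemma}\label{l:kernel}
Let $p$ be $1$-regular. Then $E(t,p,p)\le E_1(t,0)$ for all $t>0$. If $\sqrt t\le r\le1$ and $\eta=e^{\ell(p,r)}-1$, then
\[
E(t,p,p)\ge E_1(t,0)-Ct^{-n/2}\big(t/r^2+\eta\,(r^2/t)^{n/2}\big).
\]
\end{lemma}

\begin{proof}
The function $w(t,q)=E_1(t,\min\{d_p(q),\pi\})$ is $C^{1,1}$ in $q$. Where $d_p<\pi$, Laplacian comparison gives $(\partial_t-\Delta)w\ge0$. The same holds where $d_p>\pi$: the spherical kernel is minimal at the antipode, so $\partial_tE_1(t,\pi)\ge0$.

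Let $E_\Omega$ be the Dirichlet kernel of a smooth relatively compact domain containing $p$ and $q$. By Green's formula, $\int_\Omega w(\tau,y)E_\Omega(t-\tau,y,q)\,dy$ is non-decreasing in $\tau\in(0,t)$. Its limits at the endpoints give $E_\Omega(t,p,q)\le w(t,q)$. By exhaustion, $E(t,p,\cdot)\le w(t,\cdot)$.

The lower bound is trivial if $\eta\ge1$, so let $\eta\le1$ and $B=B(p,r)$. Take a cutoff $\chi$ equal to $1$ on $[0,r/4]$ and to $0$ on $[r/2,\infty)$, with $r|\chi'|+r^2|\chi''|\le C$. On $B$ we have $\Delta d_p\ge0$. The integral of $\Delta d_p$ over $B(p,r/2)$ is the area of its boundary, which is at most $2\vol(B)/r\le Cr^{n-1}$. Hence $\int|\Delta(\chi\circ d_p)|\le Cr^{n-2}$. On the support of this integrand, $E(\tau,p,\cdot)\le w\le Cr^{-n}$ at all times. Differentiating $\int E(\tau,p,\cdot)\,\chi\circ d_p$ in $\tau$, we deduce
\[
\int_BE(t/2,p,q)\,dq\ge1-Ct/r^2.
\]

Write $E$ and $w$ for $E(t/2,p,\cdot)$ and $w(t/2,\cdot)$. In polar coordinates, the volume on $B$ is the spherical volume plus a non-negative measure of mass $\eta b_n(r)$. Therefore
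\[
\int_Bw\le1+C\eta\,(r^2/t)^{n/2},\qquad \int_Bw^2\ge E_1(t,0)-Cr^{-n}.
\]
Insert these three bounds in
\[
E(t,p,p)\ge\int_BE^2\ge\int_Bw^2-2\sup w\int_B(w-E).
\]
As $\sup w\le Ct^{-n/2}$ and $r^{-n}\le t^{-n/2}\,t/r^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:heat}]
Recall that $(4\pi t)^{n/2}E_1(t,0)=1+O(t)$ for $t\le1$. Let $T\ge1$ and suppose that $r=\sqrt{Tt}\le\rho_0/3$. Use the upper bound of Lemma~\ref{l:kernel} on $K$, and the lower bound on the set $G$ of Proposition~\ref{p:volume}. The integral in the theorem is then at most
\[
C\Big(t+\frac1T+T^{(n+1)/2}e^T\frac{\sqrt t}{\rho_0}\Big)\vol(K^1).
\]
Choose first $T$ large and then $c$ small.
\end{proof}

\section{Geometry near a concave singularity}\label{s:geometry}

Let $\M$ satisfy Assumption B. For a small $\eps_0<\max\delta$, which we fix, the function $\psi=\min\{\delta,\eps_0\}$ is concave along all geodesics. Its positive superlevel sets are compact. For small $s$, the minimum of $\delta$ on $\partial B(p,s)$ is $\delta(p)-s$. Hence $|\nabla\delta|=1$ almost everywhere, the level sets of $\delta$ are null, and $V$ is continuous.

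We use two standard facts about concave functions.
\begin{itemize}
\item \emph{Smoothing} \cite[Sec.~2]{GW}. There are smooth functions $\psi_k$ such that, uniformly on compact sets, $\psi_k\to\psi$, $|\nabla\psi_k|\le1+o(1)$ and $\Hess\psi_k\le o(1)$.
\item \emph{Gradient flow} \cite{Sh}, \cite[Secs.~1--2]{Pe}. Let the slope of $\psi$ be the positive part of its largest one-sided derivative in a unit direction. It is lower semicontinuous. There is a continuous semiflow $\Phi_t$ which does not increase the lengths of curves, fixes the maxima of $\psi$, and along which the right derivative of $\psi$ is the square of the slope.
\end{itemize}

\begin{lemma}\label{l:basic}
The slope of $\psi$ is positive on $\{\delta<\eps_0\}$. The spectrum is discrete, and
\begin{equation}\label{eq:hardy}
\int_{\{\delta<r\}}u^2\le4r^2Q(u),\qquad u\in H^1_0(\M),\quad r\le\eps_0.
\end{equation}
\end{lemma}

\begin{proof}
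Let $\delta(p)<\eps_0$. Some compact set $\{\psi\ge\eps\}$ contains a path from $p$ to a maximum point of $\psi$. Take a shortest such path. By concavity the set contains the geodesics between its nearby points, so the path is a geodesic. Concavity along it shows that $\psi$ has positive initial derivative.

By smoothing, $\Delta\psi\le0$ weakly. Testing against $u^2/\psi$, with $u\in C_c^\infty(\M)$, gives
\[
\int\frac{u^2}{\psi^2}|\nabla\psi|^2\le2\int\frac u\psi\langle\nabla\psi,\nabla u\rangle .
\]
By the Cauchy--Schwarz inequality the left side is at most $4Q(u)$, and \eqref{eq:hardy} follows. Together with Rellich's theorem, it shows that $H^1_0(\M)$ embeds compactly in $L^2(\M)$.
\end{proof}

\begin{prop}\label{p:inj}
Suppose also that $\Sec\le C\delta^{-2}$. Then there is $\kappa\in(0,1/4)$ such that every $p\in\M$ is $R$-regular for all $R\le\kappa\delta(p)$. In particular, condition (d) holds.
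\end{prop}

\begin{proof}
By compactness we may assume that the curvature bound holds on all of $\M$. Let $L=8\kappa\delta(p)$. For small $\kappa$, independent of $p$, the length $L$ is less than the injectivity radius at all points of $\{\delta\ge\eps_0/2\}$. Moreover, whenever $\delta(q)\ge\delta(p)$, the ball $B(q,L)$ is relatively compact and has $\Sec\le L^{-2}$. So $\exp_q$ is non-singular on the ball of radius $L$. By Klingenberg's lemma \cite[Ch.~5]{CE}, it suffices to exclude a non-constant geodesic loop $\gamma$ at $p$ of length less than $L$.

The loops $\Phi_t\circ\gamma$ have length less than $L$, and their base points $q_t$ satisfy $\delta(q_t)\ge\delta(p)$. By Gauss' lemma they lift through $\exp_{q_t}$ to paths starting at $0$. The endpoint $w_t$ of the lift is continuous in $t$, and $\exp_{q_t}w_t=q_t$. Since the exponential map is injective near the zero section, $\{t:w_t=0\}$ is open and closed.

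By Lemma~\ref{l:basic}, the slope has a positive lower bound on $\{\delta(p)\le\delta\le\eps_0/2\}$. Thus $\delta(q_t)\ge\eps_0/2$ for large $t$, and then $w_t=0$. It follows that $w_0=0$. This is impossible, because $\gamma$ lifts to a non-trivial radial segment.
\end{proof}

\section{Weyl's law for slowly varying volumes}\label{s:weyl}

We use Karamata's theorem \cite[Thm.~1.7.1]{BGT}: for slowly varying $\vv$, the law \eqref{eq:weyl} is equivalent to $\Theta(t)\sim(4\pi t)^{-n/2}\vv(1/t)$ as $t\to0$. Likewise, $N(\lambda)=O(\lambda^{n/2}\vv(\lambda))$ implies $\Theta(t)=O(t^{-n/2}\vv(1/t))$.

\begin{proof}[Proof of Theorem~\ref{t:main}, cases (ii) and (iii)]
Put $\Lambda=1$ in case (ii), and $\Lambda=\log(1/t)$ in case (iii). For a constant $T\ge1$ and small $t$, let
\[
R=T\Lambda^\beta\sqrt t,\qquad K=\{\delta\ge2R/\kappa\}.
\]
Every $p\in K^R$ is $R$-regular by Proposition~\ref{p:inj}, and $B(p,R)\subset\{\delta\ge R\}$. In case (ii), Bishop's inequality gives $\vol B(p,R)\le CR^n$. In case (iii), slow variation gives $\vol B(p,R)\le V(R)\le1/R$. In both cases we can take $D=C\Lambda$, with $C$ independent of $T$. Given $\eps>0$, Theorem~\ref{t:heat} therefore applies at time $t$ once $T$ is large enough.

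Next, $\vol(K)\sim\vol(K^R)\sim\vv(1/t)$. In case (ii) this is slow variation. In case (iii), iterating the hypothesis and using monotonicity gives $\vv(\lambda\log^k\lambda)\sim\vv(\lambda)$ for every $k$, which suffices.

Fix $\eta>0$. The set $\{\delta\ge\eta\sqrt t\}\setminus K$ has volume $o(\vv(1/t))$. On it $E(t,p,p)\le C_\eta t^{-n/2}$, by the upper bound of Lemma~\ref{l:kernel} at scale $\kappa\eta\sqrt t$. As $\eps$ is arbitrary,
\begin{equation}\label{eq:inner}
\int_{\{\delta\ge\eta\sqrt t\}}E(t,p,p)\,dp\sim(4\pi t)^{-n/2}\vv(1/t).
\end{equation}

By \eqref{eq:hardy}, an eigenfunction with eigenvalue at most $\lambda$ has at least half of its mass in $\{\delta\ge(8\lambda)^{-1/2}\}$. So \eqref{eq:inner} with $t=1/\lambda$ gives $N(\lambda)\le C\lambda^{n/2}\vv(\lambda)$. Applying \eqref{eq:hardy} to each eigenfunction again,
\[
\int_{\{\delta<\eta\sqrt t\}}E(t,p,p)\,dp\le4\eta^2\sum_it\lambda_ie^{-t\lambda_i}\le4\eta^2\Theta(t/2)\le C\eta^2t^{-n/2}\vv(1/t).
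\]
Add this to \eqref{eq:inner}, let $t\to0$ and then $\eta\to0$, and apply Karamata's theorem.
\end{proof}

\section{Singular surfaces}\label{s:surfaces}

\subsection{Heat trace of a strip}

\begin{lemma}\label{l:strip}
Give $\Sigma=[a,b]\times\mathbb S^1$ a smooth metric $dx^2+f(x,z)^2dz^2$ with $\partial_xf\le0$. Put $\rho=b-a$ and $L(x)=\int f(x,z)\,dz$. If $\sqrt t\le\rho\le L(b)$, then, with an absolute constant $C$,
\[
|4\pi t\,\Theta^\pm(t)-\vol\Sigma|\le C\big(\rho\,(L(a)-L(b))+\sqrt t\,L(a)\big).
\]
\end{lemma}

\begin{proof}
We have $\rho L(b)\le\vol\Sigma\le\rho L(a)$ and $\Theta^-\le\Theta^+$.

\textbf{Lower bound.} Choose $z$ to be arc length on $\{x=b\}$, so that $f\ge1$. Replacing the measure $f\,dx\,dz$ by $dx\,dz$, while keeping $Q$, raises the eigenvalues. Consider the orthonormal Dirichlet eigenfunctions $e_i$ of the flat cylinder, written as products of sines and exponentials, with eigenvalues $\mu_i$. They satisfy $|\partial_xe_i|^2\le2\mu_i/(\rho L(b))$. With $\sigma=L(a)/L(b)-1$, this gives
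\[
Q(e_i)=\iint\big(f|\partial_xe_i|^2+f^{-1}|\partial_ze_i|^2\big)dx\,dz\le(1+2\sigma)\mu_i.
\]
Put $t'=(1+2\sigma)t$. By Jensen's inequality,
\[
\Theta^-(t)\ge\sum_ie^{-tQ(e_i)}\ge\sum_ie^{-t'\mu_i}\ge\frac{L(b)}{\sqrt{4\pi t'}}\Big(\frac\rho{\sqrt{4\pi t'}}-1\Big).
\]
Hence $4\pi t\,\Theta^-(t)\ge(1-2\sigma)\rho L(b)-\sqrt{4\pi t}\,L(b)$.

\textbf{Upper bound.} Write $-\Delta=H_1+H_2$, where $H_1=-f^{-1}\partial_xf\partial_x$ has Neumann conditions and $H_2=-(f^{-1}\partial_z)^2$. These operators are self-adjoint and non-negative. Their sum is essentially self-adjoint on smooth functions satisfying the Neumann condition. The Golden--Thompson inequality \cite[Ch.~8]{SiT} thus bounds $\Theta^+(t)$ by the squared Hilbert--Schmidt norm of $e^{-tH_1/2}e^{-tH_2/2}$.

Let $k^1_z$ and $k^2_x$ be the one-dimensional heat kernels of $H_1$ and $H_2$, with respect to $f\,dx$ and $f\,dz$. The kernel of the product is $k^1_z(t/2,x,x')f(x',z)k^2_{x'}(t/2,z,z')$, so
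\[
\Theta^+(t)\le\iint k^1_z(t,x,x)\,k^2_x(t,z,z)\,f^2\,dx\,dz.
\]
On a circle of length at least $\rho$ we have $k_x^2(t,z,z)\le(4\pi t)^{-1/2}+\rho^{-1}$. If $0=\nu_0<\nu_1(z)<\cdots$ are the eigenvalues of $H_1$ at fixed $z$, it follows that
\begin{equation}\label{eq:GT}
\Theta^+(t)\le\big((4\pi t)^{-1/2}+\rho^{-1}\big)\int f(a,z)\sum_ke^{-t\nu_k(z)}\,dz.
\end{equation}

Let $\theta=f(b,z)/f(a,z)\le1$. The min-max principle gives $\nu_k\ge\theta(\pi k/\rho)^2$. It also gives $\nu_k\ge(k/\rho)^2$. Indeed, divide $[a,b]$ into $k$ equal intervals, and let $u$ vanish at their left endpoints $x_i$. Since $f$ is non-increasing, $f(x)u(x)^2\le(\rho/k)\int_{x_i}^xfu'^2$ on each interval. Therefore
\[
\sum_ke^{-t\nu_k}\le1+\frac\rho{\sqrt{4\pi t}}\min\{\pi,\theta^{-1/2}\}\le1+\frac\rho{\sqrt{4\pi t}}\big(1+C(1-\theta)\big).
\]
Substituting in \eqref{eq:GT} completes the proof.
\end{proof}

\subsection{Weyl's law without curvature assumptions}

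\begin{proof}[Proof of Theorem~\ref{t:main}, case (i)]
Let $b=\eps_0/2$ and $\Omega=\{\delta<b\}$. Let $\lambda_i$ be the eigenvalues of $Q$ on $H^1_0(\Omega)$. The function $W(t)=V(\sqrt t)-V(b)$ is comparable to $V(\sqrt t)$ as $t\to0$, and so is slowly varying too. Fix $T\ge5$ and, for small $t$, put $a=\sqrt t/T$.

\textbf{Step 1. Conformal smoothing.} Let $P=\{a/4\le\delta\le3b/2\}$, and let $\psi_k$ be as in Section~\ref{s:geometry}. If $p_k\to p\in P$ and $\nabla\psi_k(p_k)\to\xi$ along a subsequence, then $\delta(\exp_pv)\le\delta(p)+\langle\xi,v\rangle$ for small $v$. So $|\xi|$ is at least the slope at $p$, and $\xi=\nabla\delta(p)$ if the latter exists. By Lemma~\ref{l:basic}, $|\nabla\psi_k|$ is bounded away from zero on $P$ for large $k$.

Let $\sigma_k\downarrow0$ slowly enough. Then $u_k=(1-\sigma_k)\psi_k-\sigma_k\psi_k^2$ satisfies, on $P$,
\[
\Delta u_k\le0,\qquad0<|\nabla u_k|\le1,\qquad|\nabla u_k|\to1\ \text{a.e.},\qquad\eps_k:=\sup_P|u_k-\delta|\to0.
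\]
The metric $g_k=|\nabla u_k|^2g$ has the same Dirichlet energy as $g$. For this metric $x=u_k$ is superharmonic and has unit gradient. Hence each component of $P\cap\{a/2\le u_k\le5b/4\}$ is a cylinder on which $g_k=dx^2+f^2dz^2$, with $\partial_xf\le0$.

For large $k$, the $g_k$-lengths of its level circles have a positive lower bound independent of $a$. By monotonicity, it suffices to check this at the level $5b/4$. There $|\nabla u_k|$ has such a lower bound. A circle that is very short for $g$ would bound a small disc, and $u_k$ would have a critical point in it.

\textbf{Step 2. Summing over strips.} Let $\Sigma_k^\pm=P\cap\{a\le u_k\le b\pm\eps_k\}$, with metric $g_k$. Let $\Theta_k^+$ be the Neumann heat trace of $\Sigma_k^+$, and $\Theta_k^-$ the Dirichlet heat trace of $\Sigma_k^-$. Cut each into strips of equal width $\rho\in[T\sqrt t,2T\sqrt t]$, and let $L(x)$ be the total length of the level $x$. By bracketing, Lemma~\ref{l:strip} and the monotonicity of $L$,
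\[
|4\pi t\,\Theta_k^\pm(t)-\vol\Sigma_k^\pm|\le C\big(\rho L(a)+T^{-1}\vol\Sigma_k^\pm\big).
\]
As $k\to\infty$, we have $\vol\Sigma_k^\pm\to V(a)-V(b)$. Also $\rho L(a)\le4T^2\int_{a/2}^aL$, and this integral tends to $V(a/2)-V(a)$. Slow variation yields
\begin{equation}\label{eq:strips}
\limsup_{k\to\infty}|4\pi t\,\Theta_k^\pm(t)-W(t)|\le\big(C/T+o(1)\big)W(t),\qquad t\to0.
\end{equation}

\textbf{Step 3. The collar.} The interior of $\Sigma_k^-$ lies in $\Omega$, and $g_k\le g$. So $\Theta_\Omega(t)\ge\Theta_k^-(t)$.

In the other direction, $\Sigma_k^+$ contains $\{2a\le\delta<b\}$. Extend the first $i$ eigenfunctions of $\Omega$ by zero, and use their span as a test space on $\Sigma_k^+$. If $16a^2\lambda_i<1$, then \eqref{eq:hardy} and dominated convergence show that the $i$-th Neumann eigenvalue has upper limit at most $\lambda_i/(1-16a^2\lambda_i)$. By Fatou's lemma,
\[
\sum_iG_T(t\lambda_i)\le\liminf_{k\to\infty}\Theta_k^+(t),\qquad
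G_T(s):=\exp\Big(\frac{-s}{1-16s/T^2}\Big)\mathbf 1_{\{s<T^2/16\}}.
\]
With $T=5$, this and \eqref{eq:strips} give $N_\Omega(1/t)\le CW(t)/t$, and hence $\Theta_\Omega(t/2)\le CW(t)/t$. Moreover $\sup_se^{s/2}|e^{-s}-G_T(s)|\to0$ as $T\to\infty$. Letting $t\to0$ and then $T\to\infty$, we obtain $4\pi t\,\Theta_\Omega(t)\sim W(t)$. By Karamata's theorem,
\[
N_\Omega(\lambda)\sim\frac\lambda{4\pi}\big(\vv(\lambda)-V(b)\big).
\]

\textbf{Step 4. Conclusion.} Let $0<b'<b$. Choose smooth $\chi_1,\chi_2$, supported in $\Omega$ and in $\{\delta>b'\}$, with $\chi_1^2+\chi_2^2=1$. Then $Q(\chi_1u)+Q(\chi_2u)\le Q(u)+C\|u\|^2$. By the min-max principle,
\[
N_\Omega(\lambda)+N^-_{\{\delta>b\}}(\lambda)\le N(\lambda)\le N_\Omega(\lambda+C)+N^-_{\{\delta>b'\}}(\lambda+C).
\]
The classical Weyl law applies to the two inner sets, which are relatively compact with null boundary. Let $\lambda\to\infty$ and then $b'\to b$.
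\end{proof}

\section{Volumes that are not slowly varying}\label{s:converse}

Let $d=n-1$ and $\T^d=\R^d/\Z^d$. Call a smooth positive function $A$ on $(0,b]$ \emph{admissible} if
\[
-CA/x\le A'\le0,\qquad|A''|\le CA/x^2.
\]
The \emph{end of area $A$} is $(0,b]\times\T^d$ with the metric $dx^2+A^{2/d}|dz|^2$. Two admissible ends joined by a compact neck form a manifold with compact completion. It satisfies (a)--(c) by the curvature formulas for warped products, and (d) by Proposition~\ref{p:inj}. We shall divide a given area between the two ends in two different ways, at alternating scales.

\subsection{Scaling limits of an end}

Let $h$ be continuous, positive and non-increasing on $(0,\infty)$. For $\xi\in\R^d$, consider in $L^2(h\,dy)$ the form
\[
q_\xi(u)=\int\big(u'^2+|\xi|^2h^{-2/d}u^2\big)h\,dy.
\]
We always close it from functions vanishing near $0$. Since $h$ is non-increasing, Hardy's inequality holds:
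\begin{equation}\label{eq:hardy1}
\int_0^Ty^{-2}u^2h\le4\int_0^Tu'^2h,\qquad T>0.
\end{equation}
Fix $\lambda>0$. Let $n_h(\xi)$ be the supremum of the dimensions of subspaces of $C_c^\infty(0,\infty)$ on which $q_\xi-\lambda\|\cdot\|^2$ is negative definite. Put
\[
\cN[h]=(2\pi)^{-d}\int n_h(\xi)\,d\xi.
\]
Scaling $\xi$ shows that $\cN[ch]=c\,\cN[h]$.

\begin{lemma}\label{l:blowup}
Let $A$ be admissible, $r_j\to0$ and $s_j\to\infty$. Suppose that $h_j(y)=A(r_jy)/s_j$ converges locally uniformly to $h>0$, and that $\int_1^{b/r_j}h_j\to m+\int_1^\infty h<\infty$. Then $\cN[h]<\infty$. With either condition at $x=b$, the end of area $A$ satisfies
\[
r_j^ds_j^{-1}N^\pm(\lambda r_j^{-2})\to\cN[h]+c_n\lambda^{n/2}m.
\]
\end{lemma}

\begin{proof}
After rescaling, the metric is $dy^2+h_j^{2/d}|dz|^2$, on a torus of side $l_j=s_j^{1/d}/r_j\to\infty$. We count eigenvalues up to $\lambda$ and divide by $l_j^d$. We bracket at $y=T$, with $T$ large.

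Cut $\{y>T\}$ into slabs of width between $\sqrt T$ and $2\sqrt T$. Each is $(1+CT^{-1/2})$-bi-Lipschitz to the product of an interval and a flat cubic torus of side at least $A(b)^{1/d}/r_j$. By the explicit flat spectrum, the upper and lower limits in $j$ of their total contribution are $(c_n\lambda^{n/2}+o(1))(m+\int_T^\infty h)$, where $o(1)$ refers to $T\to\infty$.

On $\{y<T\}$ we separate variables. This gives the forms $q_\xi$ with weight $h_j$, for $\xi\in(2\pi/l_j)\Z^d$. For fixed $\xi$, their eigenvalues converge to those for the weight $h$. Indeed, this is clear if a Dirichlet condition is added at some $y=\tau>0$. The effect of that condition vanishes as $\tau\to0$, uniformly in the weight. To see this, take a cutoff $0\le\chi\le1$ vanishing near $0$, equal to $1$ for $y\ge\eta$, with $|\chi'|\le\eta/y$. Then \eqref{eq:hardy1} gives
\[
q_\xi(\chi u)\le(1+2\eta)^2q_\xi(u),\qquad\|\chi u\|^2\ge\|u\|^2-4\eta^2q_\xi(u).
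\]
The eigenvalues are strictly increasing in $|\xi|$. By \eqref{eq:hardy1}, they exceed $\lambda$ outside a ball independent of $j$ and $T$. The counting functions are thus radial, monotone, uniformly bounded in $j$, and convergent almost everywhere. Their normalized lattice sums converge to $(2\pi)^{-d}\int n_T^\pm$, where $n^\pm_T$ counts the eigenvalues below $\lambda$ for the weight $h$ on $(0,T)$.

Finally, $h(y)\to0$ as $y\to\infty$. For $\xi\ne0$ the potential therefore tends to infinity, and the eigenvalues on $(0,T)$ converge to those on the half-line, for both boundary conditions. So $n_T^-\uparrow n_h$, and $n_T^+-n_T^-\to0$ almost everywhere. This difference is at most $1$ and is supported in a fixed ball. Letting $T\to\infty$ gives the stated limit. It is finite by the Neumann bound at one fixed $T$.
\end{proof}

The next lemma says that truncating the weight near $0$ increases the count.

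\begin{lemma}\label{l:strict}
Suppose that $h(1)=1$, $h$ is not constant on $(0,1)$, $h(2y)\ge ch(y)$, and $h(y)\to0$ as $y\to\infty$. Let $h_*=\min\{h,1\}$. For small $\lambda$ we have $n_{h_*}\ge n_h$ on $\R^d\setminus\{0\}$, with strict inequality on a non-empty open set.
\end{lemma}

\begin{proof}
As $\int_0^1h^{-1}<1$, we can choose $\lambda$ so that $\alpha_0=(1-4\lambda)/\int_0^1h^{-1}>1$. Let $\nu_\alpha(\xi)$ count the eigenvalues below $\lambda$ of $q_\xi(u)+\alpha u(1)^2$ on $[1,\infty)$, with $u(1)$ free. By \eqref{eq:hardy1} and the Cauchy--Schwarz inequality,
\[
\int_0^1(u'^2-\lambda u^2)h\ge(1-4\lambda)\int_0^1u'^2h\ge\alpha_0u(1)^2.
\]
Thus $n_h\le\nu_{\alpha_0}\le\nu_1$. If $|\xi|^2\ge\lambda$, then $\nu_1=0$. Otherwise, extending functions by $u(y)=yu(1)$ on $(0,1)$ shows that $\nu_1\le n_{h_*}$.

For $\xi\ne0$, the lowest eigenvalue $e(\alpha,\xi)$ on $[1,\infty)$ is continuous, strictly increasing in $\alpha$, and at least $|\xi|^2$. It tends to $0$ with $\xi$, as one sees from bump functions on $[y,2y]$ with $y$ large. So $e(\frac{1+\alpha_0}2,\xi)=\lambda$ for some $\xi$. Near that point $\nu_{\alpha_0}=0$ and $\nu_1\ge1$.
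\end{proof}

\subsection{Metrics with no exact Weyl law}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Let $A=-V'$ be the area of the level sets of $\delta$ in the given manifold. The Riccati equation on $[x,2x]$ and conditions (b), (c) give $-C/x\le\Hess\delta\le0$ on $\{\delta=x\}$, for small $x$. Since
\[
A'(x)=\int_{\{\delta=x\}}\Delta\delta,\qquad
A''(x)=\int_{\{\delta=x\}}\big((\Delta\delta)^2-|\Hess\delta|^2-\Ric(\nabla\delta,\nabla\delta)\big),
\]
$A$ is admissible on some $(0,b]$.

\textbf{Step 1. Choice of scales.} As $V$ is not slowly varying, it is unbounded and $xA(x)/V(x)\not\to0$. Choose $r_j\to0$ so that $s_j=A(r_j)$ satisfies $r_js_j\ge cV(r_j)\to\infty$. By admissibility and the Arzel\`a--Ascoli theorem, a subsequence satisfies the hypotheses of Lemma~\ref{l:blowup}, with $h(1)=1$ and $h(2y)\ge ch(y)$. Since $h$ tends to $0$ at infinity, we may multiply all $r_j$ by a fixed constant so that $h$ is not constant on $(0,1)$. By Lemma~\ref{l:strict}, we can fix $\lambda$ with $\cN[h_*]>\cN[h]$.

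\textbf{Step 2. Dividing the area.} The function $\min\{s,1\}$ is a locally uniform limit on $(0,\infty)$ of smooth functions $F_1$ such that
\[
0<F_1(s)<s,\qquad0\le F_1'\le1,\qquad F_1(s)=s/2\ \text{outside a compact subset of }(0,\infty).
\]
To build them, use successively the slopes $\frac12,1,0,1,\frac12$ and round the corners. The number $n_h(\xi)$ is lower semicontinuous under locally uniform convergence of $h$. By Fatou's lemma, one such $F_1$ satisfies $\cN[F_1\circ h]>\cN[h]$. Put $F_2(s)=s-F_1(s)$.

Thin out the sequence so that $s_{j+1}/s_j\to\infty$ and the summands below have disjoint supports. Define
\[
G_i(s)=\frac s2+\sum_{j\text{ even}}\Big(s_jF_i(s/s_j)-\frac s2\Big),\qquad i=1,2.
\]
Then $G_1+G_2=s$, $G_i\ge cs$, $0\le G_i'\le1$ and $|G_i''|\le C/s$. So $G_1\circ A$ and $G_2\circ A$ are admissible, and their sum is $A$. Join the corresponding ends by a warped neck of volume $V(b)$. The resulting manifold satisfies Assumption A and has volume function $\vv$ at large arguments.

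\textbf{Step 3. Two different limits.} The functions $G_i(A(r_jy))/s_j$ converge to $F_i\circ h$ along even $j$, and to $h/2$ along odd $j$. Along further subsequences, Lemma~\ref{l:blowup} applies to each end, with constants $m_1+m_2=m$. The neck contributes $O(r_j^{-n})$ eigenvalues, which is negligible because $r_js_j\to\infty$. By bracketing, $r_j^ds_j^{-1}N(\lambda r_j^{-2})$ has the two distinct limit points
\[
\cN[F_1\circ h]+\cN[F_2\circ h]+c_n\lambda^{n/2}m\ >\ \cN[h]+c_n\lambda^{n/2}m.
\]
On the other hand, along the whole sequence,
\[
r_j^ds_j^{-1}(\lambda r_j^{-2})^{n/2}\,\vv(\lambda r_j^{-2})\to\lambda^{n/2}\Big(m+\int_{\lambda^{-1/2}}^\infty h\Big)\in(0,\infty).
\]
So the ratio has no limit. For the last assertion, two ends of area $kx^{-2k-1}$ with a suitable neck have $\vv(\lambda)=\lambda^k$ for large $\lambda$.
\end{proof}

\subsection{Examples}

In both examples we describe the metric on $(0,2)\times\T^{n-1}$ near $x=0$, and extend it smoothly to a flat product near $x=2$. Both have finite volume, so the growth conditions of Theorem~\ref{t:main} hold.

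\begin{example}[The upper curvature bound is needed]\label{e:finger}
Let $n\ge3$, and let $s$ be the distance from the origin in $\T^{n-1}$. Take a cutoff $\chi\ge0$ equal to $1$ for $s\le1/8$ and to $0$ for $s\ge1/4$. Consider
\[
g=dx^2+|dz|^2+\chi(s)P\,ds^2,\qquad P=\frac{s^2}{(x^6+s^2)^n}.
\]
This metric is smooth and non-increasing in $x$, so (a) and (b) hold. The level sets have area $O(\log(1/x))$, so the volume is finite.

We claim that $\Sec\ge-Cx^{-2}$. For $s\ge1/8$ the metric extends smoothly to $x=0$. For $s<1/8$ it is a warped product with base $dx^2+\varphi^2ds^2$, where $\varphi^2=1+P$, fiber $\mathbb S^{n-2}$, and warping function $s$. Its sectional curvatures are bounded below by the least of $-\varphi_{xx}/\varphi\ge-Cx^{-2}$, $(1-\varphi^{-2})/s^2\ge0$, and the eigenvalues on the base of
\[
-\frac{\Hess s}s=\begin{pmatrix}0&\mu\\\mu&(1-n\tau)k\end{pmatrix},\qquad
\tau=\frac{s^2}{x^6+s^2},\quad k=\frac P{s^2\varphi^4},\quad\mu=\frac{P_x}{2s\varphi^3}.
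\]
Here $\mu^2\le Ck/x^2$. If $\tau\le1/2n$, the last entry is at least $k/2$, and the claim follows by completing the square. Otherwise $k\le1/(s^2P)\le C$, and the claim is immediate.

The box $r<x<2r$, $r^3<s<2r^3$ in the base is uniformly bi-Lipschitz to a rectangle with sides $r$ and $r^{6-3n}$. The volume of the fiber varies on it by a bounded factor. It therefore supports $cr^{5-3n}$ disjoint bump functions with Rayleigh quotients at most $Cr^{-2}$. Hence $N(\lambda)\ge c\lambda^{(3n-5)/2}$. Since $3n-5>n$, \eqref{eq:weyl} fails.
\end{example}

\begin{example}[Concavity is needed]\label{e:necks}
For $n\ge2$, take the warped metric with area $A(x)=x^{2+2\sin(\pi\log\log(1/x))}\le1$. We have $x|A'|+x^2|A''|\le CA$, so (a) and (c) hold. Define $x_j$ by $\log\log(1/x_j)=2j+\frac12$. Then $A(x_j)=x_j^4$ and $A(x_j^e)=1$. Take the piecewise linear function supported in $[x_{j+1},x_j]$ and equal to $1$ on $[2x_{j+1},x_j/2]$. Its energy is $O(x_j^3)$, and its squared norm is at least $cx_j^e$. Since $e<3$, zero belongs to the essential spectrum.
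\end{example}

\end{document}
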